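# Favard's theorem for stochastic differential equations via the mean

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Wang proved that a linear Itô equation with almost periodic coefficients has a solution almost periodic in distribution, provided it has an $L^2$-bounded solution and satisfies Favard's separation condition. We give a short proof that uses no compactness of laws or processes. A martingale limit builds a solution from its mean, so Favard's minimization can be carried out in $\mathbb R^d$. The proof also gives a necessary and sufficient condition. We add a short proof of the companion Amerio theorem for nonlinear equations.

## 1. Introduction

Consider on $\mathbb R^d$ the equation
$$dX=F(t,X)\,dt+G(t,X)\,dW. \tag{1}$$
We assume that $h_0=(F,G)$ is continuous, Lipschitz in $x$ uniformly in $t$, and almost periodic (a.p.) in $t$ uniformly for $x$ in compact sets. The main case is the linear equation
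$$dX=(A(t)X+f(t))\,dt+\sum_{i=1}^{\ell}(B_i(t)X+g_i(t))\,dW_i \tag{2}$$
with a.p. coefficients.

Put $(\tau\cdot h)(t,x)=h(t+\tau,x)$. The *hull* $H$ consists of all limits of translates of $h_0$, uniform on $\mathbb R\times S$ for each compact $S$. We identify $h\in H$ with the equation having coefficients $h$.

A *solution* means a weak solution, on all of $\mathbb R$ unless stated otherwise. Thus it is a continuous adapted process satisfying the integral equation on some filtered probability space. The increments $W(t)-W(s)$, $s\le t$, of the two-sided Brownian motion are $\mathcal F_t$-measurable and independent of $\mathcal F_s$. A solution is *bounded* if $\|X\|_\infty:=\sup_t\|X(t)\|_2<\infty$.

Let $\rho$ be the bounded Lipschitz metric on laws. A solution is *a.p. in distribution* if $t\mapsto\mathcal L(X(t))$ is a.p. It is *a.p. in path distribution* if $t\mapsto\mathcal L(X(t+\cdot))$ is a.p., where $C(\mathbb R,\mathbb R^d)$ has the metric $\sum_{j\ge1}2^{-j}\min\{1,\sup_{|u|\le j}|\omega(u)-\omega'(u)|\}$.

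**Theorem A** (Liu–Wang [11, Theorems A and A′]). *Suppose that (2) has a bounded solution. Suppose also that Favard's condition holds: for each $h\in H$, every nonzero bounded solution $Z$ of the homogeneous part of $h$ satisfies $\inf_t\|Z(t)\|_2>0$. Then (2) has a bounded solution that is a.p. in distribution and in path distribution.*

For the second theorem fix $r>0$. Let $K(h)$ be the set of curves $t\mapsto\mathcal L(X(t))$, where $X$ solves $h$ and $\|X\|_\infty\le r$.

**Theorem B** (Liu–Wang [11, Theorems B and 4.2]). *Suppose that for each $h\in H$ and $\mu\in K(h)$ there is $d(\mu)>0$ such that*
$$\rho(\mu(t),\nu(t))\ge d(\mu)\qquad\text{for all }\nu\in K(h)\setminus\{\mu\},\ t\ge0.$$
*Then $K(h_0)$ is finite, and every solution of (1) with $\|X\|_\infty\le r$ is a.p. in distribution. The same holds if $t\ge0$ is replaced by $t\le0$.*

### Previous work

The deterministic theorems are due to Favard [7] and Amerio [1]. Earlier stochastic results, such as [3, 12], assume exponential stability or dichotomy.

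The only proofs of Theorems A and B that I know are those of [11]. They rest on a compactness theorem for laws of solutions on the whole line [11, Theorem 3.1]. Its proof combines the theorems of Prokhorov, Arzelà–Ascoli and Skorokhod, and inverts Kunita's stochastic flow to run the equation backwards. That last step is delicate, since the inverse flow depends on future noise.

Theorem A then needs five further statements about minimal solutions, a passage from pathwise uniqueness to uniqueness in law on the whole line, and Bochner's double-sequence criterion. Theorem B also needs the Seifert–Fink characterization of asymptotically a.p. functions.

Later papers reuse the compactness theorem [10], or work under other hypotheses, such as asymptotic stability [6] or a contraction condition [13].

### What is new

The proof of Theorem A uses none of the tools just listed. It has three steps.

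1. Solutions started from a given mean at earlier and earlier times form a martingale. If it is uniformly bounded, its limit is a smallest solution with that mean.
2. Favard's minimization, now over points of $H\times\mathbb R^d$, gives an a.p. mean.
3. For an a.p. mean, the martingale converges geometrically, uniformly in time.

Beyond the basic facts in Section 2, we need only linear algebra and the convergence of $L^2$-bounded martingales. The solution is an explicit limit and is a function of $W$ alone. Separation enters only in Step 2, so we also obtain the following criterion, which appears to be new.

**Theorem C.** *Equation (2) has a bounded solution a.p. in distribution if and only if it has a bounded solution whose mean is a.p.*

The proof of Theorem B is independent of these steps. It solves equations only forwards in time and does not use asymptotic almost periodicity.

Several ideas are borrowed. The minimization and parallelogram argument are Favard's, and are also used in [11]. Pullback limits are standard for random dynamical systems [2]. Step 3 is modelled on the passage from controllability to uniform controllability; compare [4]. The counting and intermediate value arguments in Section 4 come from the classical theory of Amerio [1].

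## 2. Standard facts

**Almost periodicity** [8, 14]. A continuous map from $\mathbb R$ to a complete metric space is a.p. if and only if every sequence of its translates has a uniformly convergent subsequence. Pairs, continuous images and uniform limits of a.p. maps are a.p.

Give $H$ the metric $\sup_{t,x}|h(t,x)-h'(t,x)|/(1+|x|^2)$. Then $H$ is compact, translations are isometries, and $t\mapsto t\cdot h$ is a.p. For any $h,h'\in H$ there are $t_n\to+\infty$ with $t_n\cdot h\to h'$, and likewise with $t_n\to-\infty$. All members of $H$ have common Lipschitz and linear growth bounds.

**Lipschitz equations** [9, Chapter 5]. An $\mathcal F_s$-measurable initial value in $L^2$ determines a unique solution on $[s,\infty)$. This solution has the Markov property, and is a measurable function of the initial value and the increments of $W$ after $s$.

If $X,X'$ solve $h,h'\in H$ with the same $W$, the inequalities of Doob and Gronwall give
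$$E\sup_{s\le t\le s+T}|X(t)-X'(t)|^2\le \kappa_T\Big(E|X(s)-X'(s)|^2+E\int_s^{s+T}|(h-h')(t,X(t))|^2dt\Big). \tag{3}$$
By dominated convergence, the solution of $h$ started from a point $x$ at time $s$ therefore depends continuously on $(h,x)$ in $L^2(\Omega;C[s,s+T])$.

Finally, $\rho(\mathcal L(U),\mathcal L(V))\le E\operatorname{dist}(U,V)$.

## 3. Proof of Theorem A

### Step 1. From a mean to a solution

Fix $h\in H$, and write its coefficients as in (2). The mean of a square-integrable solution solves
$$m'=A(t)m+f(t). \tag{4}$$
Given $x\in\mathbb R^d$, let $m$ solve (4) with $m(0)=x$. Let $X^s$ be the solution of $h$ on $[s,\infty)$ with the deterministic initial value $X^s(s)=m(s)$. It has mean $m$. Define
$$N(h,x)=\sup_{s\le t}\|X^s(t)\|_2\in[0,\infty].$$
This number does not depend on the probability space.

Let $\Phi(t,s)$, $t\ge s$, be the matrix solution of the homogeneous part of $h$ with $\Phi(s,s)=I$. Its expectation $\Psi(t,s)$ is the transition matrix of $y'=A(t)y$. By linearity, each square-integrable solution $Y$ on $[s,\infty)$ with mean $m$ satisfies
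$$Y(t)=X^s(t)+\Phi(t,s)\,(Y(s)-m(s)).$$
Let $\mathcal G_s$ be generated by the increments of $W$ after time $s$. It is independent of $\mathcal F_s$. Both $X^s(t)$ and $\Phi(t,s)$ are $\mathcal G_s$-measurable, while $Y(s)-m(s)$ is centered and $\mathcal F_s$-measurable. Hence
$$E[Y(t)\mid\mathcal G_s]=X^s(t), \tag{5}$$
$$E[Y(t)\mid\mathcal F_s]=m(t)+\Psi(t,s)(Y(s)-m(s)). \tag{6}$$

**Lemma 1.** *Every bounded solution $Y$ of $h$ with $EY(0)=x$ satisfies $\|Y\|_\infty\ge N(h,x)$. If $N(h,x)<\infty$, then for any given $W$ the $L^2$-limit*
$$X(t)=\lim_{s\to-\infty}X^s(t)$$
*exists, and is a solution with mean $m$ and $\|X\|_\infty=N(h,x)$.*

We call $X$ the *pullback solution*.

*Proof.* The first assertion follows from (5), since conditioning contracts $L^2$.

Apply (5) to $Y=X^{s'}$ with $s'<s$. It shows that $X^s(t)$ is a martingale as $s$ decreases and $\mathcal G_s$ grows. This martingale is bounded in $L^2$, so it converges in $L^2$. By (3), the convergence holds in $L^2(\Omega;C[a,b])$ for all $a<b$. Thus $X$ is continuous and adapted, and the integral equation passes to the limit. So do the mean and the bound $N(h,x)$. ∎

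### Step 2. An almost periodic mean

**Lemma 2.** *Under the hypotheses of Theorem A, equation (4) for $h_0$ has an a.p. solution $m$ with $N(h_0,m(0))<\infty$.*

*Proof.* The function $N$ on $H\times\mathbb R^d$ is a supremum of continuous functions, so it is lower semicontinuous. Taking $s=t=0$ gives $N(h,x)\ge|x|$. By Lemma 1, $N$ is finite somewhere. It therefore attains its minimum $r$, and the set $M$ of minimizers is compact.

Time translation $(h,m(0))\mapsto(\tau\cdot h,m(\tau))$ preserves $N$, and hence $M$. The projection of $M$ to $H$ is thus nonempty, closed and invariant, so it is all of $H$.

Suppose that $(h,x_1),(h,x_2)\in M$ with $x_1\ne x_2$. Let $X_1,X_2$ be their pullback solutions for the same $W$. Then $Z=(X_1-X_2)/2$ is a bounded solution of the homogeneous part of $h$, and $EZ(0)\neq0$. Favard's condition gives $\eta:=\inf_t\|Z(t)\|_2>0$. The midpoint $Y=(X_1+X_2)/2$ solves $h$, and
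$$\|Y(t)\|_2^2=\tfrac12\|X_1(t)\|_2^2+\tfrac12\|X_2(t)\|_2^2-\|Z(t)\|_2^2\le r^2-\eta^2.$$
Lemma 1 gives $N(h,EY(0))<r$, a contradiction.

So $M$ is the graph of a map $\xi:H\to\mathbb R^d$, which is continuous because its graph is compact. By invariance, the solution of (4) for $h_0$ with $m(0)=\xi(h_0)$ is $m(t)=\xi(t\cdot h_0)$. This function is a.p. ∎

### Step 3. Uniform convergence

**Lemma 3.** *Let $m$ be an a.p. solution of (4) for $h_0$ with $r:=N(h_0,m(0))<\infty$, and let $X$ be its pullback solution. There are $T>0$ and $q\in[0,1)$ such that*
$$E|X(t)-X^{t-nT}(t)|^2\le q^nr^2\qquad(t\in\mathbb R,\ n\ge1).$$

*Proof.* We order symmetric matrices as quadratic forms. Recall that for any $\sigma$-field $\mathcal G$,
$$\operatorname{Cov}U=\operatorname{Cov}E[U\mid\mathcal G]+\operatorname{Cov}(U-E[U\mid\mathcal G]).$$
In particular, conditioning decreases covariance. Put $C(t)=\operatorname{Cov}X(t)$ and $C_T(t)=\operatorname{Cov}X^{t-T}(t)$. By (5),
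$$C(t)-C_T(t)=\operatorname{Cov}\big(X(t)-X^{t-T}(t)\big)\ge0. \tag{7}$$
Each $C_T$ is a.p., being a continuous function of the a.p. pair $((t-T)\cdot h_0,\,m(t-T))$. We first show that some $C_T$ dominates a fixed fraction of $C$.

Let $k=\max_t\operatorname{rank}C(t)$. If $k=0$, the lemma follows from (7). Otherwise let $\lambda_k$ denote the $k$-th largest eigenvalue. Since $C_S\to C$ pointwise as $S\to\infty$, the a.p. function $\lambda_k(C_S(\cdot))$ is positive somewhere for some $S$. Its almost periods are relatively dense. Hence there are $\delta,L>0$ such that each interval $[t-L,t]$ contains a point $s$ with $\lambda_k(C_S(s))\ge\delta$.

Set $T=S+L$. Conditioning by (5) and then by (6) gives
$$C_T(t)\ \ge\ \operatorname{Cov}X^{s-S}(t)\ \ge\ \Psi(t,s)\,C_S(s)\,\Psi(t,s)^{\top}.$$
Since $|\Psi(t,s)^{-1}|\le e^{L\sup|A|}$, the min–max principle yields
$$\lambda_k(C_T(t))\ge c:=\delta e^{-2L\sup|A|}\qquad\text{for all }t.$$
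Now $0\le C_T(t)\le C(t)$ and $\operatorname{rank}C(t)\le k$, so the two matrices have the same $k$-dimensional range. On that range, $C_T(t)\ge cI$ and $C(t)\le r^2I$. Therefore $C_T(t)\ge(c/r^2)C(t)$, that is,
$$C(t)-C_T(t)\le q\,C(t),\qquad q:=1-c/r^2\in[0,1). \tag{8}$$

Finally, take any $s\le t$ and put $Q=E[\Phi(t,s)^\top\Phi(t,s)]\ge0$. For a centered $\mathcal F_s$-measurable $U\in L^2$, independence gives $E|\Phi(t,s)U|^2=\operatorname{tr}(Q\operatorname{Cov}U)$. Differences of solutions are propagated by $\Phi$, so (7) and (8) give
$$E|X(t)-X^{s-T}(t)|^2=\operatorname{tr}\big(Q(C(s)-C_T(s))\big)\le q\operatorname{tr}(QC(s))=q\,E|X(t)-X^s(t)|^2.$$
Iterate, starting from $s=t$, where $E|X(t)-X^t(t)|^2=\operatorname{tr}C(t)\le r^2$. ∎

### Conclusion

Take $m$ from Lemma 2, and let $X$ be its pullback solution. For fixed $n$, the law of $X^{t-nT}(t)$ is a continuous function of the pair $((t-nT)\cdot h_0,\,m(t-nT))$, so it is a.p. in $t$. By Lemma 3, these laws converge to $\mathcal L(X(t))$ uniformly in $t$. Hence $X$ is a.p. in distribution.

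For paths, extend $X^s$ by the constant $m(s)$ to the left of $s$. The law of $X^{t-nT}(t+\cdot)$ is a continuous function of the same pair, so it too is a.p. For $n>j$, Lemma 3 at time $t-jT$ and (3) give
$$E\sup_{|u|\le jT}|X(t+u)-X^{t-nT}(t+u)|^2\le\kappa_{2jT}\,q^{n-j}r^2.$$
For each $j$ this tends to zero as $n\to\infty$, uniformly in $t$. So the path laws also converge uniformly, and Theorem A is proved. ∎

**Proof of Theorem C.** If a bounded solution has an a.p. mean $m$, then $N(h_0,m(0))<\infty$ by Lemma 1. Lemma 3 and the conclusion above apply to this $m$. Conversely, the mean is continuous on the set of laws with second moment at most $r^2$, by uniform integrability. So a bounded solution a.p. in distribution has an a.p. mean. ∎

For example, if $A$ is constant, every bounded solution of (4) is a.p. by the Bohr–Neugebauer theorem [5]. Theorem A then holds without a separation hypothesis, for arbitrary a.p. $B_i$. The case $B_i=0$ is [11, Remark 3.12].

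## 4. Proof of Theorem B

Let $\mathcal D_r$ be the set of laws on $\mathbb R^d$ with second moment at most $r^2$. It is tight and closed, hence compact. Members of $K(h)$ are continuous curves in $\mathcal D_r$. If $\mu\in K(h)$, then $\tau\cdot\mu:=\mu(\cdot+\tau)$ belongs to $K(\tau\cdot h)$.

**Lemma 4.** *If $h_n\to h$ in $H$ and $\mu_n\in K(h_n)$, then a subsequence of $(\mu_n)$ converges pointwise to a member of $K(h)$.*

*Proof.* Let $P^h_{s,t}\nu$ be the law at time $t$ of the solution of $h$ with law $\nu$ at time $s\le t$. For bounded continuous $\varphi$, the function $u(h,x)=\int\varphi\,d(P^h_{s,t}\delta_x)$ is bounded and continuous by (3). Also
$$\int\varphi\,d(P^h_{s,t}\nu)=\int u(h,x)\,\nu(dx).$$
Since $u$ is uniformly continuous on compact sets and $\mathcal D_r$ is tight, $P^h_{s,t}\nu$ is jointly continuous in $(h,\nu)\in H\times\mathcal D_r$.

Choose a subsequence along which $\mu_n(-j)$ converges for every $j\in\mathbb N$. For any $t$, take $j\ge -t$. Then $\mu_n(t)=P^{h_n}_{-j,t}\mu_n(-j)$ converges to some $\mu(t)\in\mathcal D_r$. By continuity, $\mu(t)=P^h_{s,t}\mu(s)$ for all $s\le t$.

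Solve $h$ on $[-j,\infty)$ with initial law $\mu(-j)$, normalizing $W(0)=0$. By the last identity, the resulting laws of $(X,W)$ are consistent as $j$ varies. Kolmogorov's extension theorem gives a continuous pair $(X,W)$ on $\mathbb R$ with these restrictions. Let $\mathcal F_t$ be generated by the values of $X$ and the increments of $W$ up to time $t$. The integral equation and the independence of future increments from the past hold on each $[-j,\infty)$, hence on $\mathbb R$. Thus $\mu\in K(h)$. ∎

We treat separation for $t\ge0$. For $t\le0$, use $t_n\to-\infty$ in the second part below.

**Each $K(h)$ is finite.** Otherwise Lemma 4 gives distinct $\mu_n\in K(h)$ converging pointwise to some $\mu\in K(h)$. This contradicts $\rho(\mu_n(0),\mu(0))\ge d(\mu)$ for $\mu_n\ne\mu$.

**The separation is uniform.** By finiteness, there is $\delta_h>0$ such that distinct members of $K(h)$ stay at least $\delta_h$ apart for $t\ge0$. Given $h'\in H$, choose $t_n\to+\infty$ with $t_n\cdot h\to h'$. By Lemma 4, along a subsequence the translates $t_n\cdot\mu$ of all $\mu\in K(h)$ converge to members of $K(h')$. These limits are at least $\delta_h$ apart at time $0$, so $|K(h')|\ge|K(h)|$.

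By symmetry the cardinalities are equal, so the limits exhaust $K(h')$. Taking $h=h_0$ and $\delta=\delta_{h_0}$, we obtain
$$\rho(\mu(0),\nu(0))\ge\delta\qquad\text{for all }h'\in H\text{ and all distinct }\mu,\nu\in K(h'). \tag{9}$$

**Each $\mu\in K(h_0)$ is a.p.** Given any real sequence $(t_n)$, pass to a subsequence such that $t_n\cdot h_0\to h$ and $t_n\cdot\mu\to\nu\in K(h)$ pointwise. It suffices to show that this convergence is uniform.

If it is not, there is $\varepsilon\in(0,\delta)$ such that infinitely many of the continuous functions $t\mapsto\rho(\mu(t+t_n),\nu(t))$ exceed $\varepsilon$ somewhere. Their values at $0$ tend to zero. By the intermediate value theorem, along a subsequence there are $s_n$ with
$$\rho(\mu(s_n+t_n),\nu(s_n))=\varepsilon.$$
Pass to a subsequence with $s_n\cdot h\to h'$. Since translations are isometries, $(s_n+t_n)\cdot h_0\to h'$ as well. By Lemma 4, along a further subsequence both $(s_n+t_n)\cdot\mu$ and $s_n\cdot\nu$ converge to members of $K(h')$. The two limits are exactly $\varepsilon$ apart at time $0$, which contradicts (9). ∎
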